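\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\setS}{\mathcal{S}}
\newcommand{\Pe}{p_{\mathrm{e}}}
\newcommand{\MI}{\mathrm{MI}^{\mathsf{bicm}}}
\newcommand{\Cint}{C^{\mathsf{int}}}
\newcommand{\Cbit}{C^{\mathsf{bit}}}
\newcommand{\lex}{l^{\mathsf{ex}}}
\newcommand{\lml}{l^{\mathsf{ml}}}

\begin{document}

\title{On the Capacity of the Standard BICM Decoder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest rate at which any code can be decoded by the standard
decoder for bit-interleaved coded modulation (BICM), with equiprobable
pulse-amplitude modulation (PAM) over the Gaussian channel. The sum of the
bit-level mutual informations, known as the BICM capacity, is a lower bound
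on this rate for exact L-values. We prove that the bound is tight, with a
strong converse, when the bits are interleaved at random. Without the
interleaver it is never tight: it is exceeded for every constellation with at
least four points, every labeling, and every signal-to-noise ratio (SNR). We
then determine the capacity of the decoder to first order at low SNR, for
every labeling and almost every constellation. The answer is the residual of
a monotone regression. For Gray-labeled symmetric constellations it equals
the Shannon limit, even with uncorrected max-log L-values. We also find the
low-SNR capacity of every bit-level max-log decoder. For the amplitude bit of
Gray-labeled 4-PAM, the loss is 0.29~dB, whereas the generalized mutual
information (GMI) suggests an unbounded loss. Finally, we show that a
converse matching the GMI in impulsive noise would prove the binary
Gilbert--Varshamov bound tight.
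\end{abstract}

\begin{IEEEkeywords}
Bit-interleaved coded modulation, converse, generalized mutual information,
max-log approximation, mismatch capacity, superposition coding.
\end{IEEEkeywords}

\section{Introduction}

In bit-interleaved coded modulation (BICM) \cite{Zehavi,Caire}, the receiver
computes one L-value per coded bit and selects the codeword that correlates
best with these values. Constellations, labelings, and demappers for this
receiver are usually compared through the BICM mutual information (MI), also
called the BICM capacity. In \cite{Caire}, this quantity was obtained by
modeling the bit levels as independent channels. In \cite{Martinez09}, it was
shown to be achievable without that model, since it equals the generalized
mutual information (GMI) for exact L-values.

Ivanov \emph{et al.} \cite{Ivanov} compared these rates for exact and max-log
L-values. They characterized when the max-log approximation preserves the MI,
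and showed that product codes can exceed the GMI. They also pointed out that
it is unclear whether the BICM MI bounds the achievable rates from above. The
quantity that would settle such comparisons is the \emph{capacity of the
decoder}, i.e., the largest rate achievable by any code when the decoder is
fixed. This is a mismatch capacity \cite{Monograph}, for which matching upper
and lower bounds are rare. Even the converse claimed for binary inputs in
\cite{Balakirsky} turned out to be false \cite{Counter,Diagnosing}.

In this paper, we answer the question of \cite{Ivanov} for pulse-amplitude
modulation (PAM). With a uniformly random interleaver, the BICM MI is the
capacity of the decoder (Theorem~\ref{th:int}). Without one, it is always
strictly smaller than the capacity (Theorem~\ref{th:strict}). All
constellation points are used equally often in both results, so the gain is
not a shaping gain. We then compute the capacity to first order at low
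signal-to-noise ratio (SNR), both for the complete decoder
(Theorem~\ref{th:wide}) and for each bit-level max-log decoder
(Theorem~\ref{th:bit}). The wideband results of \cite{Martinez08,Agrell}
describe the BICM MI. We show that the capacity obeys a different formula,
which can be several dB better.

The closest earlier converse is due to Ingber and Feder \cite{Ingber}. It
concerns a modified scheme, parallel BICM, and they note that converses based
on independent bit channels do not carry over to finite interleavers. Removing
the interleaver was shown to help convolutional codes in \cite{BICMT}, and
constant-composition rates for BICM were studied in \cite{Peng}. Our
achievability proofs use superposition coding \cite{Multiuser,SB15} and extend
the product construction of \cite{Ivanov}. Our low-SNR converses use an
auxiliary receiver, an idea developed in \cite{KG,SB22}. The new steps are the
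choices of codes and receivers that make these bounds meet, the strictness
argument, and the converse for random interleavers.

We do not determine the capacity at a fixed SNR without an interleaver, and
the low-SNR formula is only a lower bound for some nongeneric constellations.
Theorem~\ref{th:gv} indicates why a general formula is likely to be hard.

\subsection{Notation}

Logarithms are natural and rates are in nats. We write $[n]=\{1,\dots,n\}$
and $t_+=\max\{t,0\}$. The binary entropy function is $H_{\mathrm b}$, and
$\xi$ is a standard Gaussian variable. For a probability mass function (PMF)
$P$, we let $\|P\|^2=\sum_xP(x)^2$. Positive constants that do not depend on
the SNR or the block length are denoted by $K$.

\section{System Model}

\subsection{Modulator and Channel}

The constellation $\setS=\{a_1<\dots<a_M\}$ has $M=2^m$ points, with zero
mean and unit energy under the uniform PMF. A one-to-one labeling assigns the
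bits $b_1(x),\dots,b_m(x)$ to each point $x$, and $\setS_{j,b}$ is the set of
points with $b_j(x)=b$. Unless stated otherwise, $X$ is uniform on $\setS$
and $B_j=b_j(X)$. The channel is memoryless with output $Y=X+Z$, where $Z$ is
zero-mean Gaussian with variance $\sigma^2=1/(2\rho)$ and $\rho$ is the SNR.

\subsection{Demappers and L-values}

The demapper outputs $L_j=l_j(Y)$ for $j\in[m]$. The exact and max-log
L-values are
\begin{align}
\lex_j(y)&=\log\frac{\sum_{x\in\setS_{j,1}}e^{-\rho(y-x)^2}}
{\sum_{x\in\setS_{j,0}}e^{-\rho(y-x)^2}},\\
\lml_j(y)&=\rho\min_{x\in\setS_{j,0}}(y-x)^2-\rho\min_{x\in\setS_{j,1}}(y-x)^2 .
\end{align}
Differentiation gives
\begin{equation}\label{eq:slope}
\sigma^2\frac{\mathrm dl_j}{\mathrm dy}=\hat x_{j,1}(y)-\hat x_{j,0}(y).
\end{equation}
Here $\hat x_{j,b}(y)=\E[X\mid B_j=b,Y=y]$ for exact L-values, and
$\hat x_{j,b}(y)$ is the point of $\setS_{j,b}$ nearest to $y$ for max-log
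L-values. The \emph{corrected} max-log L-value is the log-likelihood ratio of
$B_j$ given $\lml_j(Y)$ \cite{Jalden}. All three L-values grow at most
linearly in $|y|$.

We call $L_j$ \emph{consistent} if its laws $P_b$ given $B_j=b$ satisfy
\begin{equation}\label{eq:consistent}
P_1(\mathrm dl)=e^{l}P_0(\mathrm dl).
\end{equation}
Exact and corrected max-log L-values are consistent. For any demapper, the
BICM MI is $\MI=\sum_jI(B_j;L_j)$.

\subsection{Coding Scheme}

A code is a set $\mathcal C\subset\setS^N$ of equiprobable codewords, with
rate $N^{-1}\log|\mathcal C|$. The standard decoder maximizes
$\sum_iq(x_i,y_i)$ over $\mathcal C$, where
\begin{equation}
q(x,y)=\sum_{j=1}^m b_j(x)\,l_j(y).
\end{equation}
Ties count as errors. A rate is achievable if some sequence of codes with
$N\to\infty$ attains it with average error probability $\Pe\to0$. The
sequence is \emph{balanced} if the empirical PMFs of its codewords tend to
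the uniform PMF, uniformly over the codewords. We consider three capacities.
\begin{itemize}
\item $C$ is the supremum of the rates achievable by balanced codes.
\item $\Cint$ is defined in the same way, except that the $N$ bits of each
level are permuted before modulation, and the L-values are permuted back
before decoding. The $m$ permutations are independent and uniform, and $\Pe$
is averaged over them.
\item $\Cbit_j$ is the supremum of the rates achievable by arbitrary binary
codes over the memoryless channel from $B_j$ to $L_j$, with the metric $b\,l$.
The other bits are independent and uniform, as in \cite{Ivanov}.
\end{itemize}

\subsection{Two General Bounds}

The following lemmas hold for any memoryless channel with a finite input
alphabet and any metric $q$ whose values have finite second moments.

For the first, attach to the channel a second output $V$, with an arbitrary
joint law of $(Y,V)$ given $X$. Draw $X$ from a PMF $P$, and draw $X'$ from
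the posterior of $X$ given $V$, conditionally independently of $(X,Y)$. Let
\begin{equation}
S(P)=\E[q(X',Y)-q(X,Y)].
\end{equation}

\begin{lemma}\label{lem:conv}
Suppose that, for some $c>0$, $S(P)\ge c(1-\|P\|^2)$ for all $P$. Then no
achievable rate exceeds $\max_PI(X;V)$. For balanced codes, no achievable
rate exceeds $I(X;V)$ with $X$ uniform.
\end{lemma}
\begin{proof}
Let $\boldsymbol X$ be the transmitted codeword, and draw $\boldsymbol X'$
from its posterior given $\boldsymbol V$. Let $P_i$ be the posterior of $X_i$
given all $V_k$ with $k\ne i$. Conditionally on these outputs,
$(X_i,Y_i,V_i,X_i')$ has the single-letter law with $P=P_i$. Hence
\[
\E\sum_i\big(q(X_i',Y_i)-q(X_i,Y_i)\big)\ge c\sum_i\E[1-\|P_i\|^2].
\]
The sum on the left is positive only if the decoder errs. By the
Cauchy--Schwarz inequality, its mean is $O(N\sqrt{\Pe})$. If $\Pe\to0$, it
follows that $\sum_i\E[H(P_i)]=o(N)$, and thus
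$H(\boldsymbol X|\boldsymbol V)=o(N)$. Therefore
$\log|\mathcal C|\le\sum_iI(X_i;V_i)+o(N)$, and concavity of the MI in the
input PMF completes the proof.
\end{proof}

Lemma~\ref{lem:conv} is a variant of the genie bound of \cite{SB22} that
allows continuous outputs.

For the second lemma, let $(U,X)$ have a joint PMF $p$ on finite sets. Let
$w(x,y)$ be $e^{sq(x,y)}$ times a positive function of $y$, where $s>0$, and
put $\bar w(u,y)=\sum_xp(x|u)w(x,y)$. For a real function $\alpha(u,x)$ and
$r\in(0,1]$, define
\begin{align}
J(\alpha)&=\E\log\frac{w(X,Y)e^{\alpha(U,X)}}
{\sum_xp(x|U)w(x,Y)e^{\alpha(U,x)}},\\
G(r)&=\E\log\frac{w(X,Y)^r}{\sum_up(u)\bar w(u,Y)^r}.
\end{align}

\begin{lemma}[cf.~\cite{Multiuser,SB15}]\label{lem:ach}
If $R_0,R_1\ge0$, $R_1<J(\alpha)$, and $R_0+rR_1<G(r)$, then $R_0+R_1$ is
achievable by codes whose empirical PMFs tend to $p_X$. If $U$ is constant
and $R_0=0$, the condition involving $G$ is not needed.
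\end{lemma}
\begin{proof}
Draw $e^{NR_0}$ independent cloud centers from $p_U^N$, and for each of them
$e^{NR_1}$ codewords from $p_{X|U}^N$. Keep the codewords whose joint type
with their center is within $N^{-1/3}$ of $p$. The expected fraction kept
tends to one, and the sums of $\alpha$ along any two kept codewords differ by
$o(N)$.

Condition on the transmitted pair and the output. By Markov's inequality and
the law of large numbers, with probability tending to one, the conditional
probability that a kept codeword in the same cloud causes an error is at most
$e^{N(R_1-J(\alpha)+o(1))}$. For another cloud with center $\boldsymbol u'$,
this probability is at most
\[
\min\Big\{1,\;e^{NR_1}\prod_i\frac{\bar w(u_i',y_i)}{w(x_i,y_i)}\Big\}.
\]
Use $\min\{1,t\}\le t^r$, average over $\boldsymbol u'$, and sum over the
clouds. The result is $e^{N(R_0+rR_1-G(r)+o(1))}$. Both bounds vanish, so a
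good codebook exists.
\end{proof}

\section{Bit-Level Analysis}

\subsection{Capacity of the Max-Log Decoder at Low SNR}

Fix a bit level and drop the index $j$. Let $T$ be the max-log L-value,
shifted and scaled to have zero mean and unit variance, and let
\begin{equation}
d=\tfrac12\big(\E[T\mid B=1]-\E[T\mid B=0]\big).
\end{equation}

\begin{theorem}\label{th:bit}
For every constellation and every bit level, the capacity with uncorrected
max-log L-values satisfies
\begin{equation}
\tfrac12d_+^2\le\Cbit\le\tfrac12d_+^2\,(1+o(1))\qquad(\rho\to0).
\end{equation}
\end{theorem}
\begin{proof}
The proof is given in Appendix~\ref{app:bit}.
\end{proof}

Consider a symmetric constellation in which the inner half of the points is
labeled with a one, as for the second bit of Gray-labeled 4-PAM. It was proved
in \cite{Ivanov} that the max-log L-value then preserves the MI. For 4-PAM, it
was also observed there that the loss of the GMI, in dB, grows without bound
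as $\rho\to0$. The loss in capacity lies strictly between these two answers.

\begin{corollary}\label{cor:bit}
For this pattern, $\Cbit/I(B;Y)\to1/(\pi-2)$ as $\rho\to0$. The corresponding
SNR loss is $5\log_{10}(\pi-2)\approx0.29$~dB.
\end{corollary}
\begin{proof}
Let $e_b=\E[X^2\mid B=b]$ and $\epsilon=(e_0-e_1)/(4\sigma^2)>0$. By symmetry,
the density of $Y/\sigma$ given $B=b$, divided by the standard Gaussian
density, is $1+e_b(\xi^2-1)/(2\sigma^2)+O(\sigma^{-4})$ in mean square. Hence
$I(B;Y)\sim\epsilon^2$. By \eqref{eq:slope}, $T$ tends in mean square to the
standardized version of $-|\xi|$. Since
$\mathrm{Cov}(|\xi|,\xi^2)=\sqrt{2/\pi}$ and $\Var|\xi|=1-2/\pi$, we obtain
$d^2/2\sim\epsilon^2/(\pi-2)$, with $d>0$. Finally, both rates are
asymptotically proportional to $\rho^2$.
\end{proof}

\subsection{An Obstacle to a General Converse}

In this subsection only, the noise is not Gaussian. Let $\mathcal R(\delta)$
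be the largest asymptotic rate of binary codes with relative distance
$\delta$. Whether $\mathcal R(\delta)$ equals the Gilbert--Varshamov bound
$\log2-H_{\mathrm b}(\delta)$ is a long-standing open problem. For
$0<p<\delta<1/2$, consider 2-PAM with noise that equals $\pm\delta/p$ with
probability $p$ each, and zero otherwise. The demapper is designed for
Gaussian noise, so that $l(y)$ is a positive multiple of $y$.

\begin{theorem}\label{th:gv}
On this channel, $\Cbit\ge\mathcal R(\delta')$ for all $\delta'>\delta$,
whereas the GMI tends to $\log2-H_{\mathrm b}(\delta)$ as $p\to0$.
Consequently, if $\Cbit-\mathrm{GMI}\to0$ as $p\to0$ for every $\delta$, then
the Gilbert--Varshamov bound is tight.
\end{theorem}
\begin{proof}
A competitor that differs from $\boldsymbol x$ on a set $D$ causes an error
only if $|D|\le\sum_i(-x_iZ_i)_+$. The right-hand side is $N(\delta+o(1))$
with probability tending to one. Thus every code sequence with relative
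distance $\delta'>\delta$ has $\Pe\to0$.

The GMI is $\log2-\inf_{s\ge0}F(s)$, where
$F(s)=\E\log(1+e^{-s(1+Z)})$. We have
\begin{align*}
F(s)&\ge\log(1+e^{-s})+s(\delta-p)-2p\log2,\\
F(s)&\le\log(1+e^{-s})+s\delta+p\log2.
\end{align*}
Since $\min_s\{\log(1+e^{-s})+s\delta\}=H_{\mathrm b}(\delta)$, the limit
follows. For the last claim, let $\delta\uparrow\delta'$.
\end{proof}

\section{BICM Analysis}

\subsection{Random Interleaving}

\begin{theorem}\label{th:int}
For any constellation, labeling, SNR, and demapper, every balanced code
sequence whose rate tends to a value above $\MI$ has $\Pe\to1$ under random
interleaving. If the L-values are consistent, then
\begin{equation}
\Cint=\MI .
\end{equation}
\end{theorem}
\begin{proof}
The proof is given in Appendix~\ref{app:int}.
\end{proof}

The interleaver has the same length as the code, and the bit levels are not
assumed to be independent. The theorem therefore also bounds the rate of every
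balanced code ensemble that is invariant under permutations within each level.

\subsection{No Interleaving}

Call a value of the $m-1$ bits other than $B_j$ a \emph{context} for level
$j$. A consistent L-value need not satisfy \eqref{eq:consistent} within each
context. The next lemma shows that the encoder can exploit any such failure.

\begin{lemma}\label{lem:context}
Let all L-values be consistent. Suppose that, for some $j$ and some context,
the laws of $L_j$ given $B_j$ and this context violate
\eqref{eq:consistent}. Then $C>\MI$.
\end{lemma}

\begin{theorem}\label{th:strict}
For every constellation with $M\ge4$, every labeling, and every $\rho>0$,
\begin{equation}
C>\MI .
\end{equation}
This holds for exact L-values and for corrected max-log L-values.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:context} and the theorem are proved in
Appendix~\ref{app:strict}.
\end{proof}

The codes in the proof are superposition codes. We make no claim that linear
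codes attain the same gain.

\subsection{Capacity at Low SNR}

Let $\mu_{j,b}=\E[X\mid B_j=b]$ and define
\begin{equation}
g(x)=\sum_{j=1}^m\big(b_j(x)-\tfrac12\big)(\mu_{j,1}-\mu_{j,0}).
\end{equation}
This is the least-squares approximation of a point by an affine function of
its bits. For exact L-values, it is known that
$\MI=\rho\,\E[g(X)^2]+o(\rho)$ \cite{Martinez08,Agrell}. The capacity depends
on $g$ only through the order in which it places the points. Let
\begin{equation}
\mathcal K=\{u:\setS\to\mathbb R\mid u(x')\le u(x)\text{ if }g(x')>g(x)\}
\end{equation}
and
\begin{equation}\label{eq:lambda}
\lambda=\min_{u\in\mathcal K}\E\big[(X-u(X))^2\big].
\end{equation}
In words, $\lambda$ is the energy that remains after the best fit that
\emph{decreases} along $g$. Since $0\in\mathcal K$, we have $\lambda\le1$.

\begin{theorem}\label{th:wide}
For exact L-values, every constellation, and every labeling,
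$\liminf_{\rho\to0}C/\rho\ge\lambda$. If $g$ is one-to-one or $\lambda=1$,
then
\begin{equation}
C=\lambda\rho+o(\rho).
\end{equation}
For a symmetric constellation with the binary reflected Gray code (BRGC),
$C=\rho+o(\rho)$, both for exact and for uncorrected max-log L-values.
\end{theorem}
\begin{proof}
The proof is given in Appendix~\ref{app:wide}.
\end{proof}

\begin{remark}
For a fixed labeling, $g(x)=g(x')$ with $x\neq x'$ is a nontrivial linear
equation in the constellation points, because the bit patterns are linearly
independent. Thus $g$ is one-to-one outside a finite union of hyperplanes.
\end{remark}

Where the theorem is tight and $\lambda>0$, the limiting energy per bit is
$E_{\mathrm b}/N_0=(\log2)/\lambda$. For equally spaced points, $\lambda$
cannot be small unless it is zero.

\begin{corollary}\label{cor:gap}
For equally spaced $M$-PAM and any labeling with $g\not\equiv0$, we have
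$\lambda>3/16$. With exact L-values, the wideband loss of the decoder is then
below $7.3$~dB, for every $M$.
\end{corollary}
\begin{proof}
Let $\Gamma=g(X)$ and $\gamma^2=\E[\Gamma^2]=\E[X\Gamma]>0$. Let $\tau$
permute $\setS$ so that $\tau(X)$ is ordered oppositely to $\Gamma$, and let
$\Gamma'$ be an independent copy of $\Gamma$. Summing over the sorted values
of $\Gamma$ gives
\[
-\E[\tau(X)\Gamma]=\frac M2\sqrt{\frac3{M^2-1}}\,\E|\Gamma-\Gamma'|
\ge\frac{\sqrt3}2\gamma .
\]
The last step is Khinchin's inequality with the sharp constant $1/\sqrt2$
\cite{Szarek}, since $\Gamma-\Gamma'$ is a weighted sum of independent signs
with variance $2\gamma^2$. Let $u$ attain \eqref{eq:lambda}. The rearrangement
inequality gives $\E[u(X)\Gamma]\le\E[u(\tau(X))\Gamma]$. Applying the
Cauchy--Schwarz inequality on both sides yields
\[
0<\E[X\Gamma]\le\E[\tau(X)\Gamma]+2\sqrt\lambda\,\gamma .
\]
Hence $2\sqrt\lambda>\sqrt3/2$.
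\end{proof}

\subsection{Inequalities}

For consistent L-values of the two kinds above and $M\ge4$, the results
combine into
\begin{equation}
\Cint=\MI<C\le I(X;Y).
\end{equation}
For uncorrected max-log L-values, $\Cint\le\MI$ still holds. However, for
symmetric constellations with the BRGC at sufficiently low SNR, the capacity
$C$ with max-log L-values exceeds even the BICM MI of exact L-values. Indeed,
the two slopes are $1$ and $(\E|X|)^2<1$.

\section{Numerical Examples}

Table~\ref{tab} compares the wideband loss predicted by the BICM MI with that
of the decoder, for exact L-values. The points are listed before
normalization and the labels in increasing order of the points.

In the third row, $g$ is proportional to $(-3,3,-1,1)$. Sorted by $g$, the
points are $(-7,3,5,-1)$, and their best nonincreasing fit is
$(1/3,1/3,1/3,-1)$. The residual sum of squares is $248/3$, out of a total of
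$84$. Here the capacity is strictly between the BICM MI and the Shannon limit
to first order. In the last row $g$ has ties, so Theorem~\ref{th:wide} only
bounds the loss from above.

\begin{table}[t]
\centering
\caption{Wideband slopes and losses relative to the Shannon limit}
\label{tab}
\begin{tabular}{llll}
\hline
Points & Labels & $\E[g(X)^2]$ & $\lambda$\\
\hline
$-3,-1,1,3$ & BRGC & $4/5$ (0.97 dB) & $1$ (0 dB)\\
$M$-PAM, $M\to\infty$ & BRGC & $3/4$ (1.25 dB) & $1$ (0 dB)\\
$-7,-1,3,5$ & 00,11,01,10 & $5/21$ (6.23 dB) & $62/63$ (0.07 dB)\\
$-3,-1,1,3$ & 01,10,00,11 & $1/5$ (6.99 dB) & $9/10$ (0.46 dB)\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}

For nonbinary PAM, the BICM capacity is the limit of the standard decoder
under random interleaving, and is never its limit when the code may be
designed jointly with the mapping. At low SNR, we obtained matching upper and
lower bounds for generic constellations, for Gray labeling, and for every
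bit-level max-log decoder. They show that the familiar wideband penalty of
Gray labeling, and the unbounded GMI loss of the max-log approximation, are
not limits of the decoder. The capacity at a fixed SNR remains open.

\appendices

\section{Proof of Theorem~\ref{th:bit}}\label{app:bit}

Write $\beta=2B-1$, so that $\E[T\mid\beta]=\beta d$. If $d>0$, apply
Lemma~\ref{lem:ach} with constant $U$, uniform input, and
$we^\alpha=e^{d\beta T}$. The function $\alpha$ absorbs the shift in the
definition of $T$. This gives the rate
$d^2-\E\log\cosh(dT)\ge d^2/2$.

We turn to the converse. By \eqref{eq:slope}, $\sigma\lml(\sigma\xi+x)$
converges as $\sigma\to\infty$ to a function of $\xi$ that is linear with
nonzero slope on each half-line, and it is bounded by $K(1+|\xi|)$. Hence
$\E[T^4]$ stays bounded. Let $Q$ be the law of $T$. The laws of $T$ given
$\beta$ are within $o(1)$ of $Q$ in total variation, because this is true of
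$Y$. In particular, $d\to0$.

Fix a large $A$. Let $\psi(t)$ be $t$ clipped to $[-A,A]$ and then centered
under $Q$. Thus $|\psi|\le2A$, $\E[\psi(T)^2]\le1$, and
\[
\kappa:=\E[T\psi(T)]\ge1-\E[T^4]/A^2 .
\]
For $0<\theta\le1/(4A)$, let $V$ given $\beta$ have the law
$(1+\beta\theta\psi(v))Q(\mathrm dv)$. Then
$\E[V\mid\beta]=\beta\theta\kappa$. Given $\beta$, couple $T$ and $V$ so that
they agree with the largest possible probability. Their second moments are
bounded, so
\[
\varepsilon:=\max_\beta\E\big[|T-V|\,\big|\,\beta\big]\to0
\quad\text{as }\rho,\theta\to0 .
\]

Consider a prior on $\beta$ with mean $\nu$. The posterior mean is
\[
\nu(V)=\nu+(1-\nu^2)\frac{\theta\psi(V)}{1+\nu\theta\psi(V)} .
\]
The resampled input has the same law as $\beta$, so shifting the L-value does
not change $S(P)$. Hence $S(P)$ is a positive multiple of
$\E[(\nu(V)-\beta)T]$. Since $\nu(V)-\beta$ is orthogonal to $V$,
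\begin{align*}
\E[(\nu(V)-\beta)T]&=\E[(\nu(V)-\beta)(T-V)]\\
&\ge(1-\nu^2)(\theta\kappa-d-4A\theta\varepsilon).
\end{align*}
As $1-\|P\|^2=(1-\nu^2)/2$, Lemma~\ref{lem:conv} applies whenever
$\theta(\kappa-4A\varepsilon)>d$. Bounding the MI by the divergence from $Q$,
\[
\max_PI(\beta;V)\le\tfrac12\theta^2(1+O(A\theta)).
\]
If $d\le0$, we may let $\theta\to0$ at any sufficiently small fixed $\rho$.
Otherwise, we may take $\theta=(1+o(1))d/\kappa$. Letting $A\to\infty$ after
$\rho\to0$ completes the proof.

\section{Proof of Theorem~\ref{th:int}}\label{app:int}

The idea is to round each L-value in favor of the transmitted bit. This can
only help the decoder, and it reveals little information.

\subsection{Rounding}

Consider one level under the uniform input. Let $Q$ be the quantile function
of $L$. By the randomized probability integral transform, there is a variable
$W$, uniform on $(0,1)$ and obtained from $L$ with independent randomness,
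such that $L=Q(W)$. Thus $I(B;W)=I(B;L)$. For an integer $n$, put
\[
D=\lceil nW\rceil-1+B\in\{0,\dots,n\},\qquad L^+=Q(D/n),
\]
with $Q(0)=-\infty$ and $Q(1)=+\infty$. Then $L^+\ge L$ if $B=1$, and
$L^+\le L$ if $B=0$.

Spread $D/n$ uniformly over an interval of length $1/n$ ending at $D/n$. Its
conditional densities are then those of $W$, averaged over cells of length
$1/n$ and shifted by at most $1/n$. They converge in $L^1$ as $n\to\infty$.
The MI with a binary input is continuous in total variation, so
\begin{equation}\label{eq:round}
I(B;D)\to I(B;L).
\end{equation}

Apply this operation to all $mN$ L-values, and let $\boldsymbol D$ be the
resulting array in code order. Consider the decoder that discards the
codewords contradicting an infinite value of $L^+$, and maximizes the
correlation with the finite values. It depends only on $\boldsymbol D$, and it
is correct whenever the standard decoder is correct.

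\subsection{Counting}

Given the transmitted binary array $\boldsymbol b$, the law of
$\boldsymbol D$ is invariant under all permutations within levels that fix
$\boldsymbol b$. Indeed, composing the interleavers with such permutations
changes neither their law nor the channel input. Let $t_j$ be the joint type
of $\boldsymbol b$ and $\boldsymbol D$ on level $j$. Conditionally on
$t=(t_1,\dots,t_m)$, the array $\boldsymbol D$ is therefore uniform on a
product of conditional type classes.

For fixed $t$, these products have the same size for all compatible
codewords. They all lie in one product of type classes, which is larger by a
factor of at most
\[
(N+1)^{2m(n+1)}\exp\Big(N\sum_jI(t_j)\Big),
\]
where $I(t_j)$ is the MI of the type $t_j$ \cite[Ch.~2]{CK}. The decoding
regions are disjoint. Hence the probability that $t$ occurs and decoding is
correct is at most this factor divided by $|\mathcal C|$.

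The code is balanced and the levels are permuted independently. The empirical
PMF of the transmitted symbols therefore tends to the uniform PMF in
probability, uniformly over codewords. By the law of large numbers, $t_j$
tends to the law of $(B_j,D_j)$. Summing over the polynomially many $t$ near
this limit gives
\[
1-\Pe\le o(1)+\frac1{|\mathcal C|}\exp\Big(N\sum_jI(B_j;D_j)+o(N)\Big).
\]
By \eqref{eq:round}, the converse follows on choosing $n$ large.

For consistent L-values, random codes with independent uniform bits achieve
$\MI$ \cite{Martinez09}; this is also Lemma~\ref{lem:ach} with constant $U$,
$\alpha=0$, and $w$ as in \eqref{eq:w}. The ensemble is invariant under
interleaving. Discarding a vanishing fraction of the codewords makes the code
balanced.

\section{Proofs of Lemma~\ref{lem:context} and Theorem~\ref{th:strict}}
\label{app:strict}

\subsection{The Superposition Code}

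Assume that $j=1$. By consistency,
$w_k(b,y)=e^{bl_k(y)}/(1+e^{l_k(y)})$ is the posterior probability of $B_k=b$
given $L_k=l_k(y)$. In Lemma~\ref{lem:ach}, take $X$ uniform and
\begin{equation}\label{eq:w}
w(x,y)=\prod_{k=1}^m2w_k(b_k(x),y).
\end{equation}
Let $A$ be the bit $B_1$ flipped with probability $\eta\in(0,1)$, where
$\eta\neq1/2$, and let $U=(A,B_2,\dots,B_m)$. Then
\[
\bar w(u,y)=2\Pr(A=a\mid L_1=l_1(y))\prod_{k\ge2}2w_k(b_k,y).
\]
This function factors over the components of $u$, and its average over $u$
is one. Consequently,
\begin{align*}
J(0)&=I(B_1;L_1)-I(A;L_1),\qquad G(1)=\MI,\\
G'(1)&=\E\log w(X,Y)-\E\sum_up(u)\bar w(u,Y)\log\bar w(u,Y)\\
&=\MI-I(A;L_1)-\sum_{k\ge2}I(B_k;L_k)=J(0).
\end{align*}
Differentiation under the expectation is justified because the L-values are
integrable.

We next show that $J(\alpha)>J(0)$ for some $\eta$ and $\alpha$. Let $P_0$ and
$P_1$ be the laws of $L_1$ in the context that violates
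\eqref{eq:consistent}. Let $u$ consist of this context and $a=0$, so that
$\Pr(B_1=1\mid U=u)=\eta$. At $\alpha=0$, the derivative of $J$ with respect
to the value of $\alpha$ at $U=u$, $B_1=1$ is
\begin{equation}\label{eq:derivative}
p(u)\,\eta(1-\eta)\int\frac{P_1(\mathrm dl)-e^lP_0(\mathrm dl)}
{\eta e^l+1-\eta}.
\end{equation}
Put $t=\tanh(l/2)$. Let $\zeta$ be the finite signed measure
$(P_1-e^lP_0)/(1+e^l)$, viewed as a measure in $t\in(-1,1)$. By assumption,
$\zeta\ne0$. The integral in \eqref{eq:derivative} equals
\[
2\int\frac{\zeta(\mathrm dt)}{1+(2\eta-1)t}.
\]
If it vanished for all $\eta\ne1/2$, its expansion in $2\eta-1$ would show
that all moments of $\zeta$ vanish, which forces $\zeta=0$. Thus the
derivative is nonzero for some $\eta\neq1/2$, and $J(\alpha)>J(0)$ for a
suitable $\alpha$.

Since $\zeta\neq0$, the L-value $L_1$ is not almost surely zero. Hence
$I(A;L_1)>0$ and $J(0)<\MI$. Choose
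\[
J(0)<R_1<\min\{J(\alpha),\MI\}.
\]
The function $F(r)=G(r)+(1-r)R_1$ satisfies $F(1)=\MI$ and
$F'(1)=J(0)-R_1<0$. Therefore $F(r)>\MI>R_1$ for some $r<1$.
Lemma~\ref{lem:ach}, with $R_0$ just below $F(r)-R_1$, gives balanced codes
of rate above $\MI$. This proves Lemma~\ref{lem:context}.

\subsection{A Context That Violates Consistency}

The labels of $a_1$ and $a_M$ differ in some level $j$. After inverting this
bit if necessary, $b_j(a_1)=0$ and $b_j(a_M)=1$. By \eqref{eq:slope}, the
slopes of $\lex_j$ and $\lml_j$ have positive limits as $y\to\pm\infty$.
There is therefore a $y_0$ such that each of these functions is strictly
increasing on $(y_0,\infty)$, and takes values there that it takes nowhere
else.

It follows that the corrected max-log L-value equals $\lex_j(y)$ for almost
every $y>y_0$. For $y\le y_0$, it is the logarithm of an average of
$e^{\lex_j}$ over points of $(-\infty,y_0]$, and so it is bounded above. Thus,
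after increasing $y_0$, both consistent L-values determine $y$ whenever
$y>y_0$.

Let $x_0$ and $x_1$ be the two points of a context for level $j$, with
$b_j(x_b)=b$. If \eqref{eq:consistent} holds in this context, then for almost
every $y>y_0$,
\[
\lex_j(y)=2\rho(x_1-x_0)y-\rho(x_1^2-x_0^2).
\]
The right-hand side determines $x_1-x_0$ and $x_1+x_0$. Hence at most one
context satisfies \eqref{eq:consistent}. There are $M/2\ge2$ contexts, so
Lemma~\ref{lem:context} proves Theorem~\ref{th:strict}.

\section{Proof of Theorem~\ref{th:wide}}\label{app:wide}

For two points $x,x'$, let $\Delta(y)=q(x',y)-q(x,y)$. For exact L-values,
\eqref{eq:slope} shows that $\sigma^2\Delta'$ is bounded. Moreover, for every
fixed $z$ and uniformly over bounded $t$,
\begin{equation}\label{eq:limit}
\sigma^2\Delta'(\sigma z+t)\to g(x')-g(x)\qquad(\sigma\to\infty),
\end{equation}
because the posterior on each $\setS_{j,b}$ tends to the uniform PMF.

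Let $u$ attain \eqref{eq:lambda}, and put $h(x)=x-u(x)$. The set $\mathcal K$
is a closed convex cone that contains the constants. The optimality conditions
for the projection give
\begin{equation}\label{eq:kkt}
\E[h]=0,\quad\E[hu]=0,\quad\E[hv]\le0\ \text{ for all }v\in\mathcal K .
\end{equation}

\subsection{Signaling With Two Points}

Suppose that $x'>x$ and $\gamma=g(x')-g(x)>0$. Let $X$ have a fixed
nondegenerate PMF on $\{x,x'\}$, with variance $v$, and put
$\tilde X=X-\E X$. Define $T=\sigma(\Delta(Y)-\Delta(0))/\gamma$, where
$Y=X+\sigma\xi$. By \eqref{eq:limit} and dominated convergence,
$|T|\le K(1+|\xi|)$, $T\to\xi$, and
\[
\E[\tilde XT]=\frac{v}{x'-x}\big(\E[T\mid x']-\E[T\mid x]\big)
=\frac v\sigma(1+o(1)).
\]
Apply Lemma~\ref{lem:ach} with constant $U$ and
$we^\alpha=e^{\tilde XT/\sigma}$. This choice is admissible because
$(x'-x)/\gamma>0$. Since
$\log\E[e^{t\tilde X}]\le vt^2/2+K|t|^3$ for all $t$, the resulting rate is at
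least
\begin{equation}\label{eq:pair}
\frac{\E[\tilde XT]}\sigma-\frac{v\,\E[T^2]}{2\sigma^2}-O(\sigma^{-3})
=\rho v+o(\rho).
\end{equation}

\subsection{Achievability}

We divide the constellation into such pairs. Let $\mathcal F$ be a set of
points with $h<0$. Let $\mathcal A$ consist of $\mathcal F$ and all points
whose $g$-value exceeds that of some point in $\mathcal F$. Then
$-1_{\mathcal A}\in\mathcal K$, so $\E[h1_{\mathcal A}]\ge0$ by
\eqref{eq:kkt}. Thus the positive mass of $h$ lying above points of
$\mathcal F$ is at least the negative mass on $\mathcal F$. This is Hall's
condition, and the total masses are equal.

By the max-flow min-cut theorem, there are weights $f(x,x')\ge0$, supported on
pairs with $g(x)<g(x')$ and $h(x)<0<h(x')$, such that
\[
\sum_{x'}f(x,x')=\frac{(-h(x))_+}M,\qquad\sum_xf(x,x')=\frac{h(x')_+}M .
\]
Now $0=\E[hu]=\sum f(x,x')(u(x')-u(x))$, and no term is positive. Hence
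$u(x')=u(x)$ whenever $f(x,x')>0$, and then
\[
x'-x=h(x')+|h(x)|>0 .
\]

Give each such pair its own block of channel uses and its own code. Let the
block use $x$ in a fraction $p=f(x,x')/|h(x)|$ of all channel uses, and $x'$
in a fraction $p'=f(x,x')/h(x')$. Each point with $h\neq0$ is then used in a
total fraction $1/M$. Send each point with $h=0$ at fixed positions, also in
a fraction $1/M$. The product code is balanced, and the standard decoder
treats its blocks separately. By \eqref{eq:pair}, its rate is, up to
$o(\rho)$,
\begin{align*}
\rho\sum\frac{pp'}{p+p'}(x'-x)^2
&=\rho\sum f(x,x')\big(h(x')+|h(x)|\big)\\
&=\rho\,\E[h^2]=\rho\lambda .
\end{align*}

\subsection{Converse}

If $\lambda=1$, the bound $C\le I(X;Y)\le\rho$ suffices. Suppose that $g$ is
one-to-one. Fix $\eta>0$ and put $k=\eta g-u$, which is strictly increasing
in $g$. In Lemma~\ref{lem:conv}, take $V=Y+k(X)$, and let $f_x$ be its density
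given $X=x$. For a prior $P$, let
\[
\omega_{x,x'}(v)=\frac{f_x(v)f_{x'}(v)}{\sum_{x''}P(x'')f_{x''}(v)} .
\]
Given $X=x$, we have $Y=V-k(x)$. Combining the terms $(x,x')$ and $(x',x)$ in
the definition of $S(P)$ gives
\[
S(P)=\sum_{g(x)<g(x')}P(x)P(x')\,s_{x,x'},
\]
where
\[
s_{x,x'}=\int\omega_{x,x'}(v)\int_{k(x)}^{k(x')}\Delta'(v-t)\,
\mathrm dt\,\mathrm dv .
\]
As $\sigma\to\infty$, the function $\sigma\omega_{x,x'}(\sigma z)$ tends to
the standard Gaussian density at $z$, uniformly in $P$. For $\sigma\ge1$, it
is at most $e^{K(1+|z|)}$ times that density. By \eqref{eq:limit},
\[
\sigma^2s_{x,x'}\to\big(k(x')-k(x)\big)\big(g(x')-g(x)\big)>0,
\]
uniformly in $P$. The products $P(x)P(x')$ over these pairs sum to
$(1-\|P\|^2)/2$. Hence Lemma~\ref{lem:conv} applies for all sufficiently small
$\rho$, and
\[
C\le I(X;V)\le\rho\,\Var\big(h(X)+\eta g(X)\big).
\]
Dividing by $\rho$, and letting first $\rho\to0$ and then $\eta\to0$, gives
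$\limsup C/\rho\le\lambda$.

\subsection{Gray Labeling}

For a symmetric constellation with the BRGC, the labels of $-a$ and $a$
differ only in the first bit, which is one for $a>0$. Hence $\Delta=l_1$ for
each such pair. By \eqref{eq:slope} and symmetry,
$\sigma^2\Delta'(\sigma z+t)$ converges boundedly to a positive constant for
every $z\ne0$. This constant is $\mu_{1,1}-\mu_{1,0}$ for exact L-values and
$a_M-a_{M/2}$ for max-log L-values. The derivation of \eqref{eq:pair}
therefore applies to both. Using each pair $\{-a,a\}$ with equal probabilities
in a fraction $2/M$ of the channel uses gives a balanced code of rate
$\rho\,\E[X^2]+o(\rho)=\rho+o(\rho)$. This meets the bound $C\le\rho$.

\end{document}
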